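\documentclass[10pt]{amsart}
\usepackage{amssymb}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newenvironment{pff}{\emph{Proof:}}{\hfill\rule{0.4em}{2ex}\medskip}

\newcommand{\Z}{{\mathbf{Z}}}
\newcommand{\C}{{\mathbf{C}}}
\newcommand{\N}{{\mathbf{N}}}
\newcommand{\cK}{{\mathcal{K}}}
\newcommand{\cB}{{\mathcal{B}}}
\newcommand{\ep}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\tsr}{\operatorname{tsr}}
\newcommand{\csr}{\operatorname{csr}}
\newcommand{\gsr}{\operatorname{gsr}}
\newcommand{\Lg}{\operatorname{Lg}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\diag}{\operatorname{diag}}

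\title[Stable rank of extensions]{The stable rank of an extension of C*-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\setcounter{section}{-1}

\begin{abstract}
If $I$ is an ideal in a C*-algebra $E$, then by results of Rieffel
$\tsr(E)$ either equals $\max(\tsr(I),\tsr(E/I))$ or exceeds it by one.
L.~G.~Brown observed that the second alternative had been found only when
$I$ and $E/I$ both have stable rank one.
For every $n \geq 2$, we construct separable unital nuclear C*-algebras $E$
with $\tsr(E/I) = n$ and $\tsr(E) = n+1$, of each of the following kinds:

(1)
$I$ and $E/I$ are simple, and $\tsr(I) = 1$.

(2)
The extension splits, $E/I$ is simple, and $I \cong C(T) \otimes \cK$ for a
compact metrizable space $T$, so that $\tsr(I) \leq 2$.

(3)
$E$ is a direct limit of subhomogeneous algebras,
$E/I \cong C(S^{2n-1})$, and $\tsr(I) \leq n$.

It follows that Rieffel's inequalities are the only relations among the
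stable ranks of an algebra, an ideal, and the quotient.
It also follows that, in higher rank, the stable rank of an extension is
governed neither by the index map nor by the liftability of left invertible
elements.
\end{abstract}

\maketitle

\section{Introduction}

Let $I$ be a closed ideal in a C*-algebra $E$.
In the paper which introduced the topological stable rank, Rieffel proved
(\cite{Rf}, Theorems 4.3 and 4.4 and Corollary~4.12) that
\begin{equation}\label{Rief}
\max (\tsr(I), \, \tsr(E/I)) \leq \tsr(E) \leq \max (\tsr(I), \, \tsr(E/I) + 1).
\end{equation}
The Toeplitz algebra shows that the first inequality can be strict when $I$
and $E/I$ have stable rank one.
That case is completely understood: by work of Nagy \cite{Na} (see also
Lemma~3 of \cite{Ni}), $\tsr(E) = 1$ exactly when the index map
$K_1(E/I) \to K_0(I)$ vanishes.
In the introduction to \cite{Br}, Brown records two problems about higher rank.
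No extension was known for which $\max(\tsr(I), \tsr(E/I)) > 1$ and the first
inequality is strict, and no general liftability criterion for equality was
known.
We know of no later solution of either problem.
In this paper we solve the first, for all possible values of the ranks, and we
show that liftability cannot provide an answer to the second.

\begin{thm}\label{Main}
For every $n \geq 2$ there is a simple separable unital nuclear C*-algebra $D$
with $\tsr(D) = n$ which has the following properties:
\begin{itemize}
\item[(1)]
There is a unital extension $0 \to I \to E \to D \to 0$ in which $I$ is simple,
separable, and nuclear, $\tsr(I) = 1$, and $\tsr(E) = n+1$.
\item[(2)]
There are a compact metrizable space $T$ and a unital split extension
$0 \to C(T) \otimes \cK \to E' \to D \to 0$ with $\tsr(E') = n+1$.
Here $\tsr(C(T) \otimes \cK) = 2$.
\end{itemize}
\end{thm}

The first part determines all the values that the three ranks can take.

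\begin{thm}\label{Triples}
Let $m, n, k \in \{1, 2, \dots, \infty\}$.
There is a C*-algebra $E$ with an ideal $I$ such that $\tsr(I) = m$,
$\tsr(E/I) = n$, and $\tsr(E) = k$ if and only if
\[
\max(m, n) \leq k \leq \max(m, \, n+1).
\]
In this case $E$ can be chosen separable, unital, and nuclear.
\end{thm}

The stable rank can also go up when the quotient is commutative and the whole
algebra is approximately subhomogeneous.

\begin{thm}\label{ASH}
For every $n \geq 2$ there is a unital direct limit $E$ of separable
subhomogeneous C*-algebras, with an ideal $I$, such that
$E/I \cong C(S^{2n-1})$, $\tsr(I) \leq n = \tsr(E/I)$, and $\tsr(E) = n+1$.
\end{thm}

Our notation is as follows.
For a unital C*-algebra $A$, elements of $A^n$ are columns, normed by
$\|a\| = \|a^*a\|^{1/2}$, and $e_1$ is the column with entries $1, 0, \dots, 0$.
The set $\Lg_n(A)$ consists of the left invertible columns, that is, those for
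which $a^*a$ is invertible.
It is open, and $\tsr(A)$ is the least $n$ for which it is dense.
For nonunital algebras one uses the unitization.
We write $\cB(H)$ and $\cK(H)$ for the adjointable and the compact operators on
a Hilbert module $H$, and $\Gamma(W)$ for the continuous sections of a bundle $W$.
Vector bundles are complex and Hermitian.
Besides~(\ref{Rief}), we use three results of \cite{Rf}:
$\tsr(C(X)) = \lfloor \dim(X)/2 \rfloor + 1$ for compact $X$ (Proposition~1.7),
$\tsr(A \otimes \cK) = 1$ if and only if $\tsr(A) = 1$ (Theorem~3.6), and
$\tsr(A \otimes \cK) \leq 2$ (Theorem~6.4).

The earlier results on higher rank all point in the opposite direction.
Brown proved that the first inequality in~(\ref{Rief}) is an equality if $E$ is
CCR, or if all irreducible representations of $I$ are finite dimensional
(\cite{Br}, Theorems 3.6 and 3.11).
Nistor proved that $\tsr(E) \leq \max(2, \tsr(E/I))$ if
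$I \cong C(T) \otimes \cK$ with $T$ compact, metrizable, and finite dimensional
(\cite{Ni}, Lemma~2).
Brown extended this to certain generalized continuous trace ideals of finite
topological dimension, and to separable stable ideals which have an approximate
identity of projections and the corona factorization property
(\cite{Br}, Theorem~3.12 and Corollary~3.15).
Theorem~\ref{Main}(2) shows that neither finite dimensionality nor the corona
factorization property can be omitted from these results.
Moreover, in a split extension every element of $\Lg_n(D)$ lifts, and both
boundary maps in K-theory are zero.

Since~(\ref{Rief}) leaves a gap of only one, an example requires exact upper
bounds.
We get them from the idea behind the approximate polar decomposition of
Phillips (\cite{Ph}, Lemma~3.3 and Proposition~3.4).
In a simple direct limit, a noninvertible element eventually acquires an
approximate kernel at every point, as was already exploited in \cite{DNNP}.
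Phillips constructs the polar part away from that kernel \emph{together with a
homotopy to the identity}, and the homotopy is what allows it to be completed
across the kernel.
In \cite{Ph} the dimensions are bounded and the kernel is large.
Here the dimensions grow at exactly the critical rate for stable rank $n$, and
we apply the idea to columns of band matrices over a shift space.
A kernel of rank one at each site is then enough.

For the lower bounds, we represent $D$ on an infinite sum of line bundles.
A certain isometric column $\xi \in D^n$ shifts a sequence of these bundles,
sending $L_j$ into $L_{j-1}^n$.
The bundle $L_0$ is trivial, but the cokernel of $\xi$ is a sum of bundles in
which every finite subsum has nonzero Euler class.
The compression of $\xi$ to $j \geq 0$ thus has a kernel which does not fit into
its cokernel.

Several ingredients are borrowed.
Infinite sums of bundles with no nonvanishing section go back to Dixmier and
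Douady \cite{DD}.
Twisting point evaluations by line bundles, so as to keep an Euler class alive
in a simple limit with prescribed stable rank, is Villadsen's method \cite{Vl}.
Euler classes over shift spaces were used by Giol and Kerr \cite{GK}.
Our passage to an ideal of stable rank one is modelled on R{\o}rdam's
construction in \cite{Ro}.

We do not know whether $\tsr(I) < \tsr(E/I) < \tsr(E)$ is possible when $E$ is
approximately subhomogeneous.
Nor do we know whether there is a type~I example in higher rank.

There are six sections.
Section~1 collects three facts about left invertible columns.
Section~2 introduces the building blocks and proves the approximate polar
decomposition in the form we need.
In Section~3 we construct $D$ and bound its stable rank, and in Section~4 we
compute the relevant Euler classes.
Section~5 contains the proof of Theorem~\ref{Main}.
Section~6 contains its applications and the proof of Theorem~\ref{ASH}.

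\section{Left invertible columns}

The results in this section are elementary, and at least the first two are
standard.
We include the short proofs because we need relative versions.

\begin{lem}\label{Transport}
Let $R$ be a unital C*-algebra, let $J \subset R$ be an ideal, and let $q \in R$
be a projection.
Let $t \mapsto b_t$, for $t \in [0,1]$, be a continuous path in $R^n q$ such that
$b_t^* b_t$ is invertible in $qRq$ and $b_t - b_0 \in J^n$ for all $t$.
Then there is $g \in \GL_n(R)$ with $g - 1 \in M_n(J)$ and $g b_0 = b_1$.
\end{lem}

\begin{pff}
The rows $y_t = (b_t^* b_t)^{-1} b_t^*$ are uniformly bounded and satisfy
$y_t b_t = q$.
If $|s - t|$ is small enough, then $1 + (b_s - b_t) y_t$ is invertible, lies in
$1 + M_n(J)$, and sends $b_t$ to $b_s$.
Take $g$ to be a finite product of such elements.
\end{pff}

\begin{lem}\label{GenPos}
Let $F$ and $F'$ be vector bundles over a compact smooth manifold $M$, possibly
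with corners, and suppose that
\[
\dim(M) < 2 (\rank(F') - \rank(F) + 1).
\]
Let $s \in \Gamma(\Hom(F, F'))$ be injective at every point of a closed set
$C \subset M$, possibly empty.
Then $s$ is a norm limit of sections which are everywhere injective and agree
with $s$ on $C$.
\end{lem}

\begin{pff}
In each fiber, the noninjective maps form a finite union of submanifolds of real
codimension at least $2 (\rank(F') - \rank(F) + 1)$.
By transversality, there are everywhere injective sections $s'$ arbitrarily
close to $s$.
Let $C'$ be a compact neighborhood of $C$ on which $s$ is injective, and let
$\chi \colon M \to [0,1]$ be continuous, zero on $C$, and equal to $1$ off $C'$.
If $s'$ is close enough to $s$, then $s + \chi (s' - s)$ is everywhere injective.
\end{pff}

\begin{prp}\label{Lift}
Let $I$ be an ideal in a unital C*-algebra $E$.
\begin{itemize}
\item[(1)]
If $\tsr(E) \leq n$, then $\Lg_n(E) \to \Lg_n(E/I)$ is surjective.
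\item[(2)]
If $\tsr(I) = 1$ and $\tsr(E/I) \leq n$, then the converse holds.
\end{itemize}
\end{prp}

\begin{pff}
(1)
Let $\xi \in \Lg_n(E/I)$ have left inverse $y$.
Choose $v \in \Lg_n(E)$ whose image $\eta$ satisfies
$\|\eta - \xi\| \cdot \|y\| < 1$.
Then $1 + (\eta - \xi) y$ sends $\xi$ to $\eta$, and it lifts to some
$g \in \GL_n(E)$.
So $g^{-1} v$ lifts $\xi$.

(2)
Let $a \in E^n$.
After a small perturbation, its image is left invertible, so there is
$v \in \Lg_n(E)$ with $a - v \in I^n$.
Let $yv = 1$.
Then $ya \in 1 + I$, so there are invertible elements $c$ arbitrarily close to
$ya$.
The column $a' = a + v(c - ya)$ satisfies $ya' = c$.
\end{pff}

Part~(2) shows that the two parts of Theorem~\ref{Main} cannot be realized by a
single extension.

\section{Twisted shift algebras}

From now on, $n \geq 2$ is fixed.
Set $P = \C P^{n-1}$, let $\lambda \subset P \times \C^n$ be the tautological
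line bundle, and let $\lambda^{\perp}$ be its orthogonal complement.
Our building blocks are algebras of band matrices over a full shift.
They are closely related to the crossed products by Hilbert bimodules of
\cite{AEE}, but a concrete description is more convenient.

Let $Y$ be a closed smooth manifold, and let $V$ be a vector bundle over $Y$ of
rank $r \geq 1$.
Set $K = P \times Y$, and let $\sigma$ be the shift $(\sigma x)_j = x_{j+1}$ on
$K^{\Z}$.
Let $\lambda_j$ and $V_j$ be the pullbacks of $\lambda$ and $V$ along the $j$-th
coordinate.
Let $L_0$ be the trivial line bundle, and set
\[
L_j = \lambda_1 \otimes \cdots \otimes \lambda_j \quad (j > 0), \qquad
L_j = (\lambda_{j+1} \otimes \cdots \otimes \lambda_0)^* \quad (j < 0).
\]
Put $W_j = L_j \otimes V_j$.
We call $j$ a \emph{site}.
For all $j, N \in \Z$ there are canonical unitary isomorphisms
\begin{equation}\label{Can}
L_j \cong L_{j-1} \otimes \lambda_j
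\qquad \text{and} \qquad
W_{j+N} \cong L_N \otimes (\sigma^N)^* W_j.
\end{equation}
By the first, $\Hom(W_j, W_i)$ is pulled back from the coordinates $x_l$ with
$l$ between $i$ and $j$, inclusive.
By the second, $\Hom(W_{j+N}, W_{i+N}) = (\sigma^N)^* \Hom(W_j, W_i)$.
These identifications respect compositions and adjoints.

\begin{dfn}\label{DefR}
Let $a = (a_{ij})_{i, j \in \Z}$ be a matrix with
$a_{ij} \in \Gamma(\Hom(W_j, W_i))$.
We say that $a$ has \emph{width at most $w$} if $a_{ij} = 0$ for $|i - j| > w$
and $a_{ij}$ depends only on the coordinates $x_l$ with $|l - i| \leq w$.
For an integer $p \geq 1$, we say that $a$ has \emph{period $p$} if
$a_{i+p, \, j+p} = (\sigma^p)^* a_{ij}$ for all $i$ and $j$.
The matrices of period $p$ and finite width form a unital *-algebra of
adjointable operators on the Hilbert $C(K^{\Z})$-module
$\bigoplus_j \Gamma(W_j)$.
Its norm closure is denoted $R(Y, V, p)$.
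\end{dfn}

Thus $\|a\| = \sup_x \|a(x)\|$, where $a(x)$ acts on the Hilbert space
$\bigoplus_j (W_j)_x$.
A section of $\End(V)$, applied at every site, gives a matrix of width zero and
period one.
In this way $\Gamma(\End(V))$ is a unital subalgebra of $R(Y, V, p)$.

\begin{lem}\label{RFD}
The algebra $R = R(Y, V, p)$ is separable, nuclear, and residually finite
dimensional.
\end{lem}

\begin{pff}
Separability is clear.
Conjugation by the unitaries $\diag(t^j)_{j \in \Z}$, for $|t| = 1$, gives a
continuous circle action on $R$.
Its fixed point algebra is the homogeneous algebra
$\bigoplus_{j=0}^{p-1} \Gamma(\End(V_j))$.
A C*-algebra with an action of a compact group is nuclear if the fixed point
algebra is nuclear (\cite{BO}, Theorem~4.5.2), so $R$ is nuclear.

Let $a$ have width at most $w$, and let $v \in \bigoplus_j (W_j)_x$ be supported
on the sites in $[-l, l]$.
Then $\|a(x) v\|$ depends only on $v$ and the coordinates of $x$ in
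$[-l - 2w, \, l + 2w]$.
So the norm on $R$ is the supremum of $\|a(x)\|$ over those $x$ which satisfy
$\sigma^N x = x$ for some positive multiple $N$ of $p$.
Fix such an $x$, and fix a unit vector in $(L_N)_x$.
By~(\ref{Can}), this vector gives unitaries $(W_j)_x \to (W_{j+N})_x$, and their
direct sum commutes with every $a(x)$.
That direct sum is a bilateral shift of multiplicity $Nr$, and a band operator
which commutes with it is a trigonometric polynomial with coefficients in
$M_{Nr}$.
Therefore $a \mapsto a(x)$ factors through $C(S^1, M_{Nr})$.
It follows that the finite dimensional representations determine the norm on $R$.
\end{pff}

The next result takes the place of Proposition~3.4 of \cite{Ph}.
As there, we first deal with the complement of the kernel, and we keep track of
a homotopy to the trivial solution.

\begin{prp}\label{Polar}
Let $R = R(Y, V, p)$, and assume that $\dim(K) \leq 2(n-1)r$.
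Let $q \in \Gamma(\End(V))$ be a projection of constant rank $r - 1$.
Let $a \in R^n$ satisfy $aq = a$, and suppose that its entries have width at
most $w$, with $p \geq 2nrw$.
Then for every $\ep > 0$ there are $g \in \GL_n(R)$ and a positive invertible
element $h \in R$ such that $\|a - g e_1 h\| < \ep$.
In particular, $a$ is in the closure of $\Lg_n(R)$.
\end{prp}

\begin{pff}
We may assume that $\ep < 1$.
Set $b_t = (1-t) e_1 q + t a$ for $t \in [0,1]$.
Let $\Pi \in R$ be the projection onto the sites congruent modulo $p$ to one of
$w, \, w+1, \, \dots, \, p-1-w$.
Let $\Pi$ act on each entry of a column.
By the assumption on the width, $\Pi b_t$ is block diagonal for the partition of
$\Z$ into the translates of $[0, \, p-1]$ by multiples of $p$.
Its block on $[0, \, p-1]$ depends only on $x_0, \dots, x_{p-1}$ and $t$.
This block is thus a section, over $K^p \times [0,1]$, of $\Hom(F, F')$, where
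\[
F = \bigoplus_{j=0}^{p-1} q W_j
\qquad \text{and} \qquad
F' = \bigoplus_{i=w}^{p-1-w} W_i^n.
\]
We have
\[
\rank(F') - \rank(F) = nr(p - 2w) - p(r-1) \geq (n-1)rp,
\]
while $\dim(K^p \times [0,1]) \leq 2(n-1)rp + 1$.
By Lemma~\ref{GenPos}, the block becomes everywhere injective after adding a
section of norm less than $\ep/2$.
Extend that section to a block diagonal matrix of period $p$.
We get a continuous path $t \mapsto c_t \in \Pi R^n q$ with $\|c_t\| < \ep/2$,
and, by compactness, a number $\delta > 0$ such that
\[
(b_t + c_t)^* (b_t + c_t) \geq (b_t + c_t)^* \Pi (b_t + c_t) \geq \delta q
\]
for all $t$.

Since $\|c_0\| < 1$, every column $b$ on the line segment from $e_1 q$ to
$b_0 + c_0 = e_1 q + c_0$ has $b^* b$ invertible in $qRq$.
Concatenate this segment with $t \mapsto b_t + c_t$, and apply
Lemma~\ref{Transport} with $J = R$.
We obtain $g \in \GL_n(R)$ such that $g e_1 q = a + c_1$.
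Set $h = q + \gamma (1 - q)$, with $0 < \gamma < \ep / (2 \|g\|)$.
Then $g e_1 h - a = c_1 + \gamma g e_1 (1-q)$ has norm less than $\ep$.
\end{pff}

\section{A simple direct limit}

We now form a direct limit in which Proposition~\ref{Polar} eventually applies,
up to a small error, to every column which is not left invertible.

\begin{dfn}\label{DefD}
We define $D_k = R(Y_k, V^{(k)}, p_k)$ inductively, writing
$r_k = \rank(V^{(k)})$.
Let $Y_0$ be a point, let $V^{(0)} = \C$, and let $p_0 = 1$.
Given $D_k$, choose a unital representation $\rho_k \colon D_k \to M_{d_k}$,
subject to the condition~(\ref{Dense}) below.
Let $\zeta_k$ be the tautological line bundle over $Z_k = \C P^{(n-1) d_k}$, and
set
\[
Y_{k+1} = Y_k \times Z_k
\qquad \text{and} \qquad
V^{(k+1)} = V^{(k)} \oplus (\zeta_k \otimes \C^{d_k}).
\]
Let $p_{k+1}$ be a multiple of $p_k$ such that $p_{k+1} \geq 2n(k+1) r_{k+1}$.

Let $\iota_k \colon M_{d_k} \to \Gamma(\End(V^{(k+1)})) \subset D_{k+1}$ be the
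homomorphism given by the action on the last summand.
Define $\ph_k \colon D_k \to D_{k+1}$ by
\[
\ph_k(a) = (a \oplus 0) + \iota_k(\rho_k(a)),
\]
where $a$ is pulled back along the projection
$(P \times Y_{k+1})^{\Z} \to (P \times Y_k)^{\Z}$.
Write $\ph_{ik} \colon D_i \to D_k$ for the composite maps, and set
$D = \varinjlim D_k$.

When $D_i$ is constructed, fix a dense sequence $(f_{im})_{m \geq 0}$ in it.
The condition on $\rho_k$ is that
\begin{equation}\label{Dense}
\|\rho_k(\ph_{ik}(f_{im}))\| \geq \tfrac{1}{2} \|f_{im}\|
\quad \text{for all } i, m \leq k.
\end{equation}
It can be met by Lemma~\ref{RFD}.
\end{dfn}

The maps $\ph_k$ are unital and injective, and they do not increase width.
Since $r_k = 1 + d_0 + \cdots + d_{k-1}$, we have
\begin{equation}\label{Crit}
\dim(P \times Y_k) = 2(n-1) r_k.
\end{equation}
It follows from~(\ref{Dense}) that if $f \in D_i$ is nonzero, then
$\rho_k(\ph_{ik}(f)) \neq 0$ for all sufficiently large $k$.

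\begin{thm}\label{Upper}
The algebra $D$ is simple, separable, unital, and nuclear, and $\tsr(D) \leq n$.
\end{thm}

\begin{pff}
Separability and nuclearity follow from Lemma~\ref{RFD}.
A nonzero ideal of $D$ contains the image of a nonzero element $f$ of some $D_i$.
For large $k$, it therefore contains the image of
\[
\iota_k(1) \ph_{i, k+1}(f) = \iota_k(\rho_k(\ph_{ik}(f))).
\]
This is a nowhere vanishing section of $\End(V^{(k+1)})$, so it generates the
unital subalgebra $\Gamma(\End(V^{(k+1)}))$ as an ideal.
Thus $D$ is simple.

For the stable rank, it suffices to approximate a column $a \in D_i^n$ whose
entries have width at most some $w$.
We may assume that $a^* a$ is not invertible.
Let $\ep > 0$.
Then $(\ep^2 - a^* a)_+ \neq 0$, so there is $k \geq \max(i, w)$ such that
$\rho_k \circ \ph_{ik}$ is nonzero on this element.
Hence there is a rank one projection $e \in M_{d_k}$ with
$\|\rho_k(\ph_{ik}(a)) e\| < \ep$.
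Set $q = 1 - \iota_k(e)$ and $a' = \ph_{i, k+1}(a) q$.
Then $\|a' - \ph_{i, k+1}(a)\| < \ep$.
The entries of $a'$ have width at most $w$, and $p_{k+1} \geq 2n r_{k+1} w$.
By~(\ref{Crit}) and Proposition~\ref{Polar}, the column $a'$ is in the closure
of $\Lg_n(D_{k+1})$.
\end{pff}

\section{Euler classes}

In this section we represent $D$ on a Hilbert module, and describe the cokernel
of one particular column.

Let $\Lambda$ be the disjoint union of $\Z$ and $\Z \times \{0, 1, \dots\}$.
Set $M_j = P$ and $M_{j,k} = Z_k$, and let
\[
X = \prod_{\nu \in \Lambda} M_{\nu}
  = \Big( P \times \prod_{k \geq 0} Z_k \Big)^{\Z}.
\]
(The symbol $M_{\nu}$ denotes a manifold only when the subscript is in $\Lambda$.)
The line bundles $L_j$ of Section~2 pull back to $X$.
Let $\zeta_{j,k}$ be the pullback of $\zeta_k$ from the factor $M_{j,k}$, and set
\[
L_{j,k} = L_j \otimes \zeta_{j,k} \otimes \C^{d_k}
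\qquad \text{and} \qquad
H = \bigoplus_{\nu \in \Lambda} \Gamma(L_{\nu}).
\]
An element $a \in D_i$ acts, by pullback, on the sum of all the $L_j$ and those
$L_{j,k}$ with $k < i$.
For $k \geq i$, let it act on $L_{j,k}$ as $1 \otimes \rho_k(\ph_{ik}(a))$.
These actions are compatible with the maps $\ph_i$, so they define a unital
homomorphism $\pi \colon D \to \cB(H)$.

Let $\xi \in D_0^n \subset D^n$ be the column whose only nonzero matrix entries
are the inclusions
\[
L_j = L_{j-1} \otimes \lambda_j \subset L_{j-1} \otimes \C^n = L_{j-1}^n.
\]
Then $\xi^* \xi = 1$.
The operator $\pi(\xi) \colon H \to H^n$ embeds $L_j$ in $L_{j-1}^n$ and
$L_{j,k}$ in $L_{j,k}^n$.
The orthogonal complements of the images are, respectively,
\[
Q_j = L_{j-1} \otimes \lambda_j^{\perp}
\qquad \text{and} \qquad
Q_{j,k} \cong L_j \otimes \zeta_{j,k} \otimes \C^{(n-1) d_k}.
\]
In both cases, $\rank(Q_{\nu})$ is the complex dimension of $M_{\nu}$.

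Enumerate $\Lambda$ as a sequence, in such a way that the integers occur in the
order $0, 1, -1, 2, -2, \dots$ and each $(j,k)$ occurs after $j$.
Then $Q_{\nu}$ is pulled back from the factors $M_{\mu}$ with $\mu \leq \nu$.
If $\Lambda_0 \subset \Lambda$ is a finite initial segment, possibly empty, we say
that a map $g \colon X \to X$ \emph{freezes} $\Lambda_0$ if it replaces the
coordinates in $\Lambda_0$ by constants and leaves the others unchanged.

\begin{lem}\label{Euler}
Let $g$ freeze $\Lambda_0$, and let $F \subset \Lambda$ be finite.
Then $g^* Q_{\nu}$ is trivial for $\nu \in \Lambda_0$.
Moreover, embed $M = \prod_{\nu \in F \setminus \Lambda_0} M_{\nu}$ in $X$ by
fixing the remaining coordinates.
Then the restriction to $M$ of
$\bigoplus_{\nu \in F \setminus \Lambda_0} g^* Q_{\nu}$ has rank $\dim_{\C}(M)$
and nonzero Euler number.
\end{lem}

\begin{pff}
The first statement holds because, for $\nu \in \Lambda_0$, the bundle $Q_{\nu}$
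depends only on frozen coordinates.

Now let $\nu \notin \Lambda_0$, and restrict $g^* Q_{\nu}$ to $M_{\nu}$, fixing all
other coordinates.
For $\nu = j \geq 1$ we get $\lambda^{\perp}$, whose Euler number is $\pm 1$.
For $\nu = j \leq 0$ we use $L_{j-1} = L_j \otimes \lambda_j^*$, noting that $L_j$
does not depend on the $j$-th coordinate.
We get the tangent bundle $\lambda^* \otimes \lambda^{\perp}$ of $P$, whose Euler
number is $n$.
For $\nu = (j,k)$ we get $(n-1) d_k$ copies of $\zeta_k$, and the Euler number
is $\pm 1$.

Let $\nu$ be the last element of $F \setminus \Lambda_0$, and write
$M = M' \times M_{\nu}$.
The sum $Q'$ of the other bundles is pulled back from $M'$, and its Euler class
lies in the top cohomology of $M'$.
By the K\"unneth formula, the Euler number of $Q' \oplus g^* Q_{\nu}$ on $M$ is
the product of the Euler numbers of $Q'$ on $M'$ and of $g^* Q_{\nu}$ on $M_{\nu}$.
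The lemma follows by induction.
\end{pff}

\section{The extensions}

We start with the extension whose ideal has stable rank one.
The ideal will be obtained by changing the coefficients of the Hilbert module
from $C(X)$ to a simple algebra.
Ordinary point evaluations would make all the bundles $Q_{\nu}$ trivial at once,
so we freeze only finitely many coordinates at a time.

We use Theorem~4.1 of \cite{EHT}: a simple unital direct limit of algebras
$M_{s_l}(C(X_l))$, with $X_l$ compact, metrizable, and connected, has stable rank
one if every connecting map has the form
$f \mapsto \diag(f \circ h_1, \dots, f \circ h_N)$ for continuous maps
$h_i \colon X_{l+1} \to X_l$.

\begin{lem}\label{DefA}
There is a simple direct limit $A = \varinjlim A_l$ with $\tsr(A) = 1$, with
injective unital maps, and with $A_1 = C(X)$ and $A_l = M_{s_l}(C(X^{s_l}))$,
which has the following property.
For each $l$, writing $s = s_l$, the map $C(X) \to A_l$ sends $f$ to
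\[
(x_1, \dots, x_s) \longmapsto \diag \big( f(g_1(x_1)), \dots, f(g_s(x_s)) \big),
\]
where each $g_i$ freezes an initial segment $\Lambda_i$, and
\begin{equation}\label{Room}
\sum_{i=1}^{s} \sum_{\nu \in \Lambda_i} \rank(Q_{\nu}) \leq \frac{s}{2}.
\end{equation}
\end{lem}

\begin{pff}
Let $\mu_l$ be the sum of the ranks of the first $l$ bundles $Q_{\nu}$.
Set $N_l = 2^{l+1} \mu_l$, $s_1 = 1$, and $s_{l+1} = N_l s_l$.
Choose points $y_m \in X^{s_m}$ such that, for every $l$ and every nonempty open
set $U \subset X^{s_l}$, there are arbitrarily large $m$ for which the first $s_l$
components of $y_m$ form a point of $U$.
Let $\gamma_l \colon X^{s_l} \to X^{s_l}$ replace, in each of the $s_l$ factors,
the first $l$ coordinates by those of $y_l$.
Identify $X^{s_{l+1}}$ with $(X^{s_l})^{N_l}$, and define
$\psi_l \colon A_l \to A_{l+1}$ by
\[
\psi_l(f)(x_1, \dots, x_{N_l})
 = \diag \big( f(x_1), \dots, f(x_{N_l - 1}), \, f(\gamma_l(x_{N_l})) \big).
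\]
These maps are unital and injective.

A nonzero element $f \in A_l$ is nowhere zero on some nonempty open set $U$ whose
definition involves only the first $c$ coordinates in each factor, for some $c$.
Choose $m \geq \max(l, c)$ such that the first $s_l$ components of $y_m$ form a
point of $U$.
One of the diagonal blocks of the image of $f$ in $A_{m+1}$ is then nowhere zero,
so this image is full.
Hence $A$ is simple, and $\tsr(A) = 1$ by \cite{EHT}.

A composition of two freezing maps freezes the longer of the two segments.
So the map $C(X) \to A_l$ has the stated form.
If $S_l$ is the left side of~(\ref{Room}), then $S_1 = 0$ and
$S_{l+1} \leq N_l S_l + s_l \mu_l$.
Therefore $S_{l+1}/s_{l+1} \leq S_l/s_l + 2^{-l-1}$, which gives~(\ref{Room}).
\end{pff}

Let $H^+ \subset H$ be the sum of the modules $\Gamma(L_j)$ and $\Gamma(L_{j,k})$
with $j \geq 0$, and let $\Pi_+$ be the projection onto it.
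Suppose that $a \in D_i$ has finite width.
Then $\pi(a)$ preserves each $L_{j,k}$ with $k \geq i$.
On the remaining summands it is a band matrix, and there each site has finite
rank.
So $[\Pi_+, \pi(a)] \in \cK(H)$, and by density this holds for all $a \in D$.

Set
\[
H_A = H^+ \otimes_{C(X)} A, \qquad I = \cK(H_A), \qquad
\tau(a) = \Pi_+ \pi(a) \Pi_+ \otimes 1 \in \cB(H_A).
\]
Since $C(X) \to A$ is unital, we have $\cK(H^+) \otimes 1 \subset I$.
So $\tau$ induces a unital homomorphism $D \to \cB(H_A)/I$.
The target is nonzero, because $H_A$ is an infinite direct sum of nonzero
modules, and so this homomorphism is injective.
Thus $E = \tau(D) + I$ is a separable unital C*-algebra with $E/I \cong D$.
The ideal $I$ is Morita equivalent to $A$, hence stably isomorphic to $A$
(\cite{BGR}, Theorem~1.2).
Therefore $I$ is simple and nuclear, and $\tsr(I) = 1$.

\begin{thm}\label{NoLift}
The column $\xi \in \Lg_n(D)$ does not lift to $\Lg_n(E)$.
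\end{thm}

\begin{pff}
Suppose that $v \in \Lg_n(E)$ is a lift, so that $v - \tau(\xi) \in I^n$.
For $N \geq 1$, let $G$ be the sum of the bundles $L_j$ and $L_{j,k}$ with
$0 \leq j \leq N$ and $k < N$.
For a bundle $W$ over $X$, write $W \otimes A_l$ for
$\Gamma(W) \otimes_{C(X)} A_l$.
The algebras $\cK(G \otimes A_l)$, as $N$ and $l$ vary, have dense union in $I$.
Since $\Lg_n(E)$ is open, we may assume that the entries of $v - \tau(\xi)$ lie in
one of them.

The operator $\tau(\xi)$ annihilates $L_0$, maps $L_j$ into $L_{j-1}^n$ for
$j \geq 1$, and maps $L_{j,k}$ into $L_{j,k}^n$.
So, with $G' = G \oplus L_{N+1}$, the restriction of $v$ to $G' \otimes A$ comes
from a module map
\[
v_0 \colon G' \otimes A_l \longrightarrow G^n \otimes A_l.
\]
Since $v$ is left invertible and $A_l \to A$ is injective and unital, $v_0^* v_0$
is invertible.
Use the notation of Lemma~\ref{DefA}, and for a bundle $W$ over $X$ let $\Psi(W)$
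be the bundle over $X^s$ which is the external direct sum of
$g_1^* W, \dots, g_s^* W$.
Then $v_0$ is an injective bundle map $\Psi(G') \to \Psi(G^n)$.
Let $C$ be its cokernel.

Set
\[
F = \{1, \dots, N+1\} \cup \{ (j,k) \colon 0 \leq j \leq N, \ k < N \}
\qquad \text{and} \qquad
Q = \bigoplus_{\nu \in F} Q_{\nu}.
\]
Then
\[
G^n \cong Q \oplus \bigoplus_{\nu \in F} L_{\nu}
\qquad \text{and} \qquad
G' = L_0 \oplus \bigoplus_{\nu \in F} L_{\nu}.
\]
Since $L_0$ is a trivial line bundle, $[C] = [\Psi(Q)] - s$ in $K^0(X^s)$.
By Lemma~\ref{Euler} and~(\ref{Room}), the bundle $\Psi(Q)$ is the direct sum of a
trivial bundle of rank at most $s/2$ and a bundle $Q''$ whose Euler number on a
suitable product of $s$ manifolds is nonzero.
So $C$ and $Q''$ have the same Chern classes, and the top Chern class of $Q''$ is
nonzero.
But $\rank(C) \leq \rank(Q'') - s/2 < \rank(Q'')$, a contradiction.
\end{pff}

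We turn to the split extension.
Here we use all the sites, and we create a kernel by means of a complex parameter.
Let $\Delta \subset \C$ be the closed unit disk, with coordinate $z$, and set
$T = \Delta \times X^{\N}$.
Let $H'$ be the Hilbert $C(T)$-module which is the direct sum of the pullbacks of
$H$ along the projections $T \to X$.
We refer to these summands as the \emph{copies} of $H$.
Let $\pi' \colon D \to \cB(H')$ be the direct sum of the pullbacks of $\pi$, and set
\[
J = \cK(H') \qquad \text{and} \qquad E' = \pi'(D) + J.
\]
Since $D$ is simple and $1 \notin J$, this is a split extension of $D$ by $J$.
Each copy of $H$ has the trivial summand $L_0$.
So $H'$ is the direct sum of $\ell^2(C(T))$ and a countably generated module, and
Kasparov's stabilization theorem \cite{Ks} gives $H' \cong \ell^2(C(T))$.
Thus $J \cong C(T) \otimes \cK$, and $\tsr(J) = 2$.

\begin{thm}\label{Split}
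Let $q_0 \in J$ be the projection onto the summand $L_0$ of the first copy of $H$.
Then the column
\[
a = \pi'(\xi) (1 - q_0 + z q_0) \in (E')^n
\]
is not in the closure of $\Lg_n(E')$.
\end{thm}

\begin{pff}
Suppose that it is.
If $v \in \Lg_n(E')$ is close to $a$, then its image $\eta \in D^n$ is close to
$\xi$.
The matrix $1 + (\eta - \xi) \xi^*$ is then close to $1$, and it sends $\xi$ to
$\eta$.
Multiplying $v$ by the inverse of its image under $\pi'$, we see that there is
$v \in \Lg_n(E')$ with $v - a \in J^n$ and $\|v - a\| < \frac{1}{4}$.
After a further perturbation, we may assume that, for some $N \geq 1$, the rows and
columns of $v - a$ involve only the summands $L_j$ and $L_{j,k}$, with
$|j| \leq N$ and $k < N$, of the first $N$ copies of $H$.

Set
\[
F = \{-N, \dots, N+1\} \cup \{ (j,k) \colon |j| \leq N, \ k < N \}.
\]
Let $G$ and $Q$ be the sums, over $\nu \in F$ and over the first $N$ copies, of the
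bundles $L_{\nu}$ and $Q_{\nu}$, respectively.
Then $\pi'(\xi) G \oplus Q$ is the sum, over these copies, of the bundles $L_j^n$
with $-N-1 \leq j \leq N$ and the bundles $L_{j,k}^n$ with $(j,k) \in F$.
So $a$ and $v$ both map $G$ into $\pi'(\xi) G \oplus Q$.

Identify $\pi'(\xi) G$ with $G$, and write $G = G_1 \oplus L_0$, where $L_0$ is the
range of $q_0$.
As maps from $G_1 \oplus L_0$ to $G_1 \oplus (L_0 \oplus Q)$, we have
\[
a = \begin{pmatrix} 1 & 0 \\ 0 & (z, 0) \end{pmatrix}
\qquad \text{and} \qquad
v = \begin{pmatrix} v_{11} & v_{12} \\ v_{21} & v_{22} \end{pmatrix}.
\]
Here $v_{11}$ is invertible, with $\|v_{11}^{-1}\| \leq \frac{4}{3}$.
Since $v$ is injective in every fiber, the section
$u = v_{22} - v_{21} v_{11}^{-1} v_{12}$ of $L_0 \oplus Q$ vanishes nowhere.
Also
\[
\|u - (z, 0)\| < \tfrac{1}{4} + \tfrac{1}{16} \cdot \tfrac{4}{3} < 1.
\]

Apply Lemma~\ref{Euler}, with $\Lambda_0 = \varnothing$, to each of the first $N$
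copies.
We get a closed manifold $M \subset X^{\N}$, of complex dimension $\rank(Q)$, on
which $Q$ has nonzero Euler number.
On $\partial \Delta \times M$, the section $u$ is homotopic to $(z, 0)$ through
nonvanishing sections.
The Euler number of $L_0 \oplus Q$ on $\Delta \times M$, relative to $(z, 0)$ on the
boundary, is the winding number of $z$ times the Euler number of $Q$ on $M$.
It is therefore nonzero, and $u$ must vanish somewhere.
This is a contradiction.
\end{pff}

\emph{Proof of Theorem~\ref{Main}:}
Theorem~\ref{NoLift} and Proposition~\ref{Lift}(1) give $\tsr(E) \geq n+1$.
By~(\ref{Rief}) and Theorem~\ref{Upper},
\[
n + 1 \leq \tsr(E) \leq \tsr(D) + 1 \leq n + 1.
\]
So $\tsr(D) = n$ and $\tsr(E) = n+1$.
Theorem~\ref{Split} gives $\tsr(E') \geq n+1$, and~(\ref{Rief}) gives the reverse
inequality.
\hfill\rule{0.4em}{2ex}

\section{Applications and a subhomogeneous example}

We first derive two consequences of Theorem~\ref{Main}.

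\medskip

\emph{Proof of Theorem~\ref{Triples}:}
Necessity is~(\ref{Rief}).
Every value in $\{1, 2, \dots, \infty\}$ is the stable rank of the algebra of
continuous functions on a cube of finite or countably infinite dimension.
Direct sums of two such algebras give all triples with $k = \max(m, n)$.
In the remaining cases, $m \leq n < \infty$ and $k = n+1$.
For $n = 1$, use the Toeplitz algebra.
For $n \geq 2$, take $E$ and $I$ from Theorem~\ref{Main}(1), let $Z$ be a cube with
$\tsr(C(Z)) = m$, and use the ideal $I \oplus C(Z)$ of $E \oplus C(Z)$.
\hfill\rule{0.4em}{2ex}

\medskip

Recall that the general stable rank $\gsr(A)$ is the least $m$ such that $\GL_l(A)$
acts transitively on $\Lg_l(A)$ for all $l \geq m$.
The connected stable rank $\csr(A)$ is defined in the same way, using the identity
component of $\GL_l(A)$.
Rieffel showed that $\gsr(A) \leq \csr(A) \leq \tsr(A) + 1$; see Section~3 of
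\cite{Nc}.
For the simple algebra $D$, both inequalities are equalities.

\begin{cor}
We have $\gsr(D) = \csr(D) = n+1$.
\end{cor}

\begin{pff}
Suppose that $g \xi = e_1$ for some $g \in \GL_n(D)$.
With $a$ as in Theorem~\ref{Split}, we then have $\pi'(g) a \in e_1 + J^n$.
Since $\tsr(J) \leq n$, this column is in the closure of $\Lg_n(E')$, and hence so
is $a$.
This contradicts Theorem~\ref{Split}, so $\gsr(D) \geq n+1$.
\end{pff}

We finish with Theorem~\ref{ASH}.
By Theorem~3.6 of \cite{Br}, the stable rank cannot go up in a subhomogeneous
extension.
So we must arrange that, in the limit, the stable rank of the ideal drops while
that of the whole algebra does not.
The drop comes from a relative version of the argument for
Proposition~\ref{Polar}.

\medskip

\emph{Proof of Theorem~\ref{ASH}:}
Let $B \subset \C^n$ be the closed unit ball, let $S$ be its boundary, and let
$s_0 = (1, 0, \dots, 0) \in S$.
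Define $Y_k$, $V^{(k)}$, and $r_k$ by the formulas in Definition~\ref{DefD}, but now
with $d_k = r_k$.
Write $V^{(k)} = \C \oplus U_k$, so that
$U_k = \bigoplus_{i < k} \zeta_i \otimes \C^{d_i}$.
Then
\[
\dim(B \times Y_k) = 2(n-1) r_k + 2,
\]
and $U_k^{n-1}$ has Euler number $\pm 1$ on $Y_k$.
Let $R_k$ be the algebra of sections of $\End(V^{(k)})$ over $B \times Y_k$.
Let $E_k$ consist of those $f \in R_k$ for which there is $h \in C(S)$ with
\[
f(s, y) = h(s) \oplus h(s_0) 1_{U_k}
\quad \text{for all } (s, y) \in S \times Y_k.
\]
Let $I_k \subset E_k$ be the kernel of $f \mapsto h$.

Choose $0 < t_0 < t_1 < \cdots$ with $t_k \to 1$.
Choose points $(b_k, y_k) \in B \times Y_k$ such that, for each $i$, every tail of
the sequence of their images in $B \times Y_i$ is dense.
Let $\gamma_k \colon [0,1] \to B$ be a path which equals $b_k$ on $[0, t_k]$ and
$s_0$ on $[t_{k+1}, 1]$.
Identify the fiber of $V^{(k)}$ at $y_k$ with $\C^{d_k}$, and define
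$\theta_k \colon E_k \to E_{k+1}$ by
\[
\theta_k(f)(x, y, y')
  = f(x, y) \oplus \big( 1_{\zeta_k} \otimes f(\gamma_k(|x|), y_k) \big).
\]
These maps are unital and injective, and they induce the identity on $C(S)$.
So $E = \varinjlim E_k$ is an extension of $C(S)$ by $I = \varinjlim I_k$.

Whenever we apply Lemma~\ref{GenPos} to a path of columns in $R_k^n q$, with $q$ a
projection of rank $r_k - 1$, its hypothesis holds because
\begin{equation}\label{Count}
\dim(B \times Y_k \times [0,1]) = 2(n-1) r_k + 3 < 2 \big( n r_k - (r_k - 1) + 1 \big).
\end{equation}

We first show that the coordinate column $z \in \Lg_n(C(S))$ does not lift to
$\Lg_n(E)$.
If it does, then it has a lift $v \in \Lg_n(E_k)$ for some $k \geq 1$.
Let $q$ be the projection onto $U_k$.
Then $vq = e_1 q$ on $S \times Y_k$.
By~(\ref{Count}), the line segment from $vq$ to $e_1 q$ can be perturbed, without
changing it at the endpoints or over $S \times Y_k$, so as to be everywhere
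injective on $U_k$.
Lemma~\ref{Transport} gives $g \in \GL_n(R_k)$, equal to $1$ on $S \times Y_k$, such
that $gvq = e_1 q$.
Then $gv(1-q)$ defines a nowhere vanishing section of
\[
(V^{(k)})^n / e_1 U_k \cong \C^n \oplus U_k^{n-1}
\]
which equals $(z, 0)$ on $S \times Y_k$.
This is impossible, since the relative Euler number is $\pm 1$.
By Proposition~\ref{Lift}(1), we have $\tsr(E) \geq n+1$.

It remains to prove that $\tsr(I) \leq n$, since~(\ref{Rief}) then gives
$\tsr(E) = n+1$.
Let $a \in (I + \C 1)^n$.
After a perturbation, and multiplication by an element of $\GL_n(\C)$, we may assume
that $a \in (I_i + \C 1)^n$ and that $a = e_1$ near $S \times Y_i$.
We may also assume that $a$ is not left invertible, so that it has nonzero kernel
at some point.
Let $a_k$ be the image of $a$ in $E_k^n$.
For all large $k$, we have $a_k = e_1$ where $|x| \geq t_k$.
Let $\ep > 0$.
By the choice of the points $(b_k, y_k)$, there are such a $k$ and a rank one
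projection $e \in M_{d_k}$ with $\|a_k(b_k, y_k) e\| < \ep$.

By Lemma~\ref{GenPos}, the path $t \mapsto a_k(\gamma_k(t), y_k)$ is within $\ep$ of
a path $\alpha$ of injective matrices which equals $e_1$ on $[t_{k+1}, 1]$.
In $R_{k+1}^n$, set
\[
a' = a_k \oplus \big( 1_{\zeta_k} \otimes \alpha(|x|) \big)
\qquad \text{and} \qquad
u = e_1 \oplus \big( 1_{\zeta_k} \otimes \alpha(|x|) \big).
\]
Then $\|a' - a_{k+1}\| < \ep$, the column $u$ is left invertible, and $a' = u$ where
$|x| \geq t_k$.
Let $q = 1 - (0 \oplus (1_{\zeta_k} \otimes e))$.
Then $a'(1-q) = u(1-q)$, and this column has norm less than $2\ep$ where
$|x| \leq t_k$.

Apply Lemma~\ref{GenPos} and~(\ref{Count}) to the line segment from $uq$ to $a'q$,
keeping it fixed at its initial point and where $|x| \geq t_k$.
Then apply Lemma~\ref{Transport}.
We get $g \in \GL_n(R_{k+1})$, equal to $1$ where $|x| \geq t_k$, such that
$\|guq - a'q\| < \ep$.
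Choose a continuous function $\chi \colon B \to (0,1]$, equal to $1$ where
$|x| \geq t_k$, such that $\|\chi (g-1) u\| < \ep$.
The column
\[
c = gu \big( q + \chi (1-q) \big)
\]
is left invertible.
It equals $e_1$ near $S \times Y_{k+1}$, so it lies in $\Lg_n(I_{k+1} + \C 1)$.
Finally,
\[
c - a' = (guq - a'q) + \chi (g-1) u (1-q) + (\chi - 1) u (1-q),
\]
and the three terms have norms less than $\ep$, $\ep$, and $2\ep$.
Hence $\|c - a_{k+1}\| < 5\ep$.
\hfill\rule{0.4em}{2ex}

\end{document}
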